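\documentclass[reqno,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{app}{Application}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Berk}{\mathbf{P}^1}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\res}[1]{\langle #1\rangle}

\title{Optimal Tubular Neighborhoods for the Berkovich\\ Multiplicity Loci of Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
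\maketitle

\begin{abstract}
Over a non-Archimedean field of characteristic zero and residue characteristic $p>0$, Faber showed that the Berkovich ramification locus of a rational function lies within distance $1/(p-1)$ of the connected hull of its critical points. We prove that the points of multiplicity at least $m$ lie within distance $\log_p(m)/(m-j)$ of the $j$th member of a decreasing sequence of subtrees of this hull, for each $j<m$. We determine the optimal distance for all $m$, $j$ and $p$ and in every degree, and we extend the bound to finite morphisms of curves. One application is a sharp Rolle theorem for rational functions with any number of zeros in a disk.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero, complete for a non-Archimedean absolute value with residue characteristic $p>0$. Put $q=|p|^{-1}$. Let $\rho$ be the path distance on the Berkovich projective line $\Berk$, normalized by $\rho(\zeta_{c,r},\zeta_{c,R})=\log_q(R/r)$ for $r\le R$; a classical point is at infinite distance from every other point. For $X\subset\Berk$, let $X+\lambda$ denote the set of points at distance at most $\lambda$ from some point of $X$. A rational function $\varphi\in k(z)$ of degree $d\ge2$ has a multiplicity $m_\varphi(x)\in\{1,\dots,d\}$ at each $x\in\Berk$. We study the loci
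\[
\Ram_\varphi(m)=\{x\in\Berk: m_\varphi(x)\ge m\}.
\]
The ramification locus is $\Ram_\varphi(2)$, and Faber \cite[Thm.~D]{F2} proved that
\begin{equation}\label{Eq: Faber}
\Ram_\varphi(2)\subset\Hull(\Crit(\varphi))+\begin{cases}0&\text{if }d<p,\\ \frac1{p-1}&\text{if }d\ge p,\end{cases}
\end{equation}
where $\Hull(\Crit(\varphi))$ is the connected hull of the critical points. This inclusion does not distinguish one ramified point from another. We will show that a point of high multiplicity must be closer to the hull, and also that it must be close to many critical points, and we will find the exact constants.

The statements require some notation. A critical point $c$ is always counted with its weight $m_\varphi(c)-1$, so that there are $2d-2$ in all. An open Berkovich disk is a component of the complement of a point of type~II or~III. The \textbf{$j$th hull} $\Hull_j(\varphi)$ is what remains of $\Berk$ after deleting every open Berkovich disk that contains fewer than $j$ critical points. Thus
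\[
\Hull(\Crit(\varphi))=\Hull_1(\varphi)\supset\Hull_2(\varphi)\supset\cdots.
\]
For an integer $n$, write $v(n)$ for its $p$-adic valuation and $\res n\in\{0,\dots,p-1\}$ for its residue modulo~$p$. Given $1\le j<m\le d$, let $m^*$ be the least integer $\ge m$ with $\res{m^*}\le j$. Set $\lambda(m,j,d)=0$ if $m^*>d$, and otherwise set
\[
\lambda(m,j,d)=\max\left\{\frac{v(e)-v(B)}{B}\ :\ e,B\in\ZZ,\quad 1\le e\le d,\quad B\ge m^*-j+|m^*-e|\right\}.
\]
Here $|m^*-e|$ is the real absolute value.

\begin{thmA}[Optimal Tubular Neighborhoods]
Let $1\le j<m\le d$. Every $\varphi\in k(z)$ of degree $d$ satisfies
\[
\Ram_\varphi(m)\subset\Hull_j(\varphi)+\lambda(m,j,d),\qquad\text{and}\qquad \lambda(m,j,d)\le\frac{\log_p m}{m-j}.
\]
For each triple $(m,j,d)$ there is a function of degree $d$ for which the radius $\lambda(m,j,d)$ cannot be decreased.
\end{thmA}

The case $m=2$, $j=1$ is \eqref{Eq: Faber}. For $j=1$ the optimal radius tends to zero as $m$ grows, uniformly in $d$; at $m=p^s$ it equals $s/(p^s-1)$. The range $j<m$ is the largest possible, since a critical point of multiplicity $m$ is at infinite distance from $\Hull_m(\varphi)$. In positive characteristic there is no uniform radius even for $m=2$ \cite[Ex.~5.2]{F2}.

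Theorem~A follows from a finer statement about a single closed disk $D(c,r)=\{z\in k:|z-c|\le r\}$, with $r>0$. Let $a$ and $b$ be the least and the greatest number of solutions of $\varphi(z)=y$ in this disk, counted with multiplicity, as $y$ ranges over $\PP^1(k)$. We call $(a,b)$ the \textbf{valence} of $\varphi$ on the disk; one always has $a<b$.\footnote{If the residue characteristic were zero, the disk would contain exactly $a+b-1$ critical points, and every radius in this article could be replaced by zero. This is why we assume $p>0$.} For $1\le j\le a+b-1$, define
\[
\beta(a,b,j)=\begin{cases}\displaystyle\max_{B\ge a+b-j}\frac{v(b-a)-v(B)}{B}&\text{if }\res a\le j,\\[2mm] 0&\text{if }\res a>j,\end{cases}
\]
where $B$ runs over integers. This number is nonnegative, because $B$ may be taken prime to $p$.

\begin{thmB}[Critical Points Near a Disk]
Let $\varphi\in k(z)$ be nonconstant, with valence $(a,b)$ on $D(c,r)$. List the finite critical points $c_1,c_2,\dots$ in order of increasing distance from $c$, and put $t_j=\max\{0,\log_q(|c_j-c|/r)\}$. Then the list has at least $a+b-1$ entries, and
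\[
t_1+\dots+t_{a+b-1}\le v(b-a),\qquad\qquad t_j\le\beta(a,b,j)\quad(1\le j\le a+b-1).
\]
Whenever $0\le a<b\le d$, each of these inequalities is an equality for some function of degree $d$ with valence $(a,b)$ on $D(0,1)$.
\end{thmB}

For a polynomial all of whose roots lie in the disk, the bound on $t_j$ is a theorem of Zelenov \cite{Zel}, which extends the case $j=1$ due to Choi and Lee \cite{CL}. As long as there are no poles nearby, such bounds can be read from the Newton polygons of $\varphi$ and $\varphi'$, as in Robert's $p$-adic Rolle theorem \cite{Rob}. The difficulty lies with the poles, and they do change the answer: polynomials are in general not extremal for Theorem~A (Example~\ref{Ex: poles}). The companion problem of locating a critical \emph{value} is treated in \cite{BIJL} and, with sharp constants, in \cite{RL}.

Our argument is local, so it applies to other curves. Let $\varphi:Y\to X$ be a finite morphism of smooth connected projective curves over $k$, and let $\Sigma\subset Y^{\an}$ be a skeleton. Each component of $Y^{\an}\smallsetminus\Sigma$ is an open unit disk. Let $\Hull_j(\varphi,\Sigma)$ be what remains of $Y^{\an}$ after deleting every open subdisk of such a component that contains fewer than $j$ critical points. In particular, $\Hull_1(\varphi,\Sigma)$ consists of $\Sigma$ and the paths joining it to the critical points.

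\begin{thmC}[Morphisms of Curves]
If $\varphi:Y\to X$ has degree $d$ and $1\le j<m\le d$, then
\[
\Ram_\varphi(m)\subset\Hull_j(\varphi,\Sigma)+\lambda(m,j,d)
\]
for every skeleton $\Sigma$ of $Y^{\an}$.
\end{thmC}

For $m=2$, Baldassarri \cite{Bal} used $p$-adic connections to obtain a tube of radius $1/(p-1)$ on curves, with the critical points replaced by all preimages of the critical values. Cohen, Temkin and Trushin \cite{CTT} described the ramification locus of a cover of degree $p$ by means of the different. Temkin \cite{Tem} showed that every locus $\Ram_\varphi(m)$ is radial about a sufficiently large skeleton, with radii given by Herbrand functions. That skeleton is not determined by the critical points, and the radii depend on $\varphi$. Theorems~A and~C are complementary to these results: the center is prescribed by the critical points, and the radius is uniform.

Both of the applications in \cite{F2} can now be given in optimal form.

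\begin{app}[Rolle's Theorem with Many Zeros]\label{App: Rolle}
Let $1\le j<m\le d$. If a rational function of degree $d$ has at least $m$ zeros in $D(c,r)$, counted with multiplicity, then it has at least $j$ critical points in $D(c,\,r|p|^{-\lambda(m,j,d)})$. The exponent is optimal for every $(m,j,d)$.
\end{app}

\begin{app}\label{App: Onto}
If a rational function of degree $d\ge2$ maps $D(c,r)$ onto $\PP^1(k)$, then it has a critical point in $D(c,\,r|p|^{-\mu})$, where
\[
\mu=\begin{cases}0&\text{if }d\le p,\\ 2/5&\text{if $p=2$ and $d\ge5$},\\ 1/(p+1)&\text{otherwise}.\end{cases}
\]
The exponent is optimal for every $d$.
\end{app}

Faber's first application is the case $m=2$ of Application~\ref{App: Rolle}. His second has the exponent $1/(p-1)$ in place of $\mu$ when $d\ge p$.

The proofs rest on a sequence of convex functions $M_0\le M_1\le\cdots$ defined along the ray that runs from a disk toward infinity. We build them from the coefficients of the auxiliary polynomial of \cite[\S2.1]{F2}, and they are close relatives of the different function of \cite{CTT} and the profile function of \cite{Tem}. The slope of $M_0$ counts critical points. For $s=v(b-a)$, the function $M_s$ starts with slope $a+b$, but it can never exceed $M_0+s$; this last inequality is a form of the effective bound of Dwork and Robba \cite{DR}. Since the $M_s$ stay convex as the ray passes the poles of $\varphi$, information can be carried both outward and inward along the ray. The exact constants require both directions.

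Section~\ref{Sec: Wronskians} introduces the functions $M_s$ and proves the main estimate. In Section~\ref{Sec: Upper} we deduce the upper bounds in the three theorems. Section~\ref{Sec: Extremal} constructs the extremal functions as continued fractions, following an idea from \cite{F3}, and contains the proofs of the applications. Section~\ref{Sec: Examples} gives three examples. We refer to \cite[\S\S2--3]{F1} for the basic facts about $\Berk$ and about multiplicities.

\section{Higher Wronskians}\label{Sec: Wronskians}

\noindent\textbf{Convention 1.} In this section we fix $r>0$ and $T\in(0,\infty]$. We let $f$ and $g$ be power series that converge on the open disk $D(0,rq^T)^-=\{z:|z|<rq^T\}$ and have no common zero there. We assume that $\varphi=f/g$ is nonconstant, and we write $(a,b)$ for its valence on $D(0,r)$.

\medskip
\noindent\textbf{Convention 2.} For a Laurent series $F=\sum F_nz^n$ that converges at radius $rq^t$, we use the logarithmic Gauss norm
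\[
\|F\|_t=\max_n\ \log_q\big(|F_n|(rq^t)^n\big).
\]
It satisfies $\|FG\|_t=\|F\|_t+\|G\|_t$ and $\|F+G\|_t\le\max\{\|F\|_t,\|G\|_t\}$. If $F$ is a nonzero power series, then $t\mapsto\|F\|_t$ is convex and piecewise affine. Its right slope at $t$ is the largest index attaining the maximum, and this is the number of zeros of $F$ in $D(0,rq^t)$.

\subsection{Valence and the Auxiliary Series}

\begin{lem}\label{Lem: Valence}
If $g$ and $f$ have $a'$ and $b'$ zeros in $D(0,r)$, respectively, and $a'<b'$, then $(a,b)=(a',b')$. One can always reach this situation by postcomposing $\varphi$ with a fractional linear transformation.
\end{lem}

\begin{proof}
The fibers of $\varphi$ are the zero sets of the nonzero linear combinations $F=\xi f+\xi' g$. Suppose $a'<b'$. If $\|\xi f\|_0\ge\|\xi' g\|_0$, then all terms of $\xi' g$ of degree at least $b'$ have norm less than $\|\xi f\|_0$, and so $F$ has $b'$ zeros in $D(0,r)$. Otherwise $F$ has $a'$ zeros. This gives the first assertion.

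For the second, let $a'$ be the number of zeros of $g$, and subtract a multiple of $g$ from $f$ so that the coefficient of $z^{a'}$ vanishes. Then $f$ cannot have exactly $a'$ zeros. Interchange $f$ and $g$ if necessary.
\end{proof}

Postcomposition changes neither the valence nor the critical points. From now on, then, $g$ has $a$ zeros and $f$ has $b$ zeros in $D(0,r)$.

For $\ell\ge0$, let $\partial_\ell=\frac{z^\ell}{\ell!}\frac{d^\ell}{dz^\ell}$. Since $\partial_\ell z^n=\binom n\ell z^n$, we have $\|\partial_\ell F\|_t\le\|F\|_t$. The Leibniz rule reads $\partial_\ell(FG)=\sum_{i=0}^\ell\partial_iF\,\partial_{\ell-i}G$. Define the \textbf{higher Wronskians}
\[
W_\ell=g\,\partial_\ell f-f\,\partial_\ell g\qquad(\ell\ge1).
\]
These are power series; in the notation of \cite[\S2.1]{F2}, $W_\ell=z^\ell A_{\ell-1}(z)$. The first of them is $W_1=z(f'g-fg')$, and the zeros of $f'g-fg'$ are the critical points of $\varphi$, with their weights.

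\subsection{Definition and Properties of the Functions $M_s$}

Put $\kappa=\|f\|_0+\|g\|_0$. For each integer $s\ge0$, define
\[
M_s(t)=\max_{1\le\ell<p^{s+1}}\|W_\ell\|_t-\kappa\qquad(0\le t<T).
\]
The rest of the section is devoted to the following two propositions.

\begin{prop}\label{Prop: Properties}
The functions $M_s$ have these properties.
\begin{enumerate}
\item\label{Item: convex} $M_s$ is convex and piecewise affine with integer slopes, and $M_s(0)\le0$.
\item\label{Item: crit} $M_0(t)=\|W_1\|_t-\kappa$. In particular, the right slope of $M_0$ at $t$ is one more than the number of critical points in $D(0,rq^t)$.
\item\label{Item: gap} $M_0\le M_s\le M_0+s$.
\item\label{Item: start} If $s=v(b-a)$, then $M_s(t)=(a+b)t$ for all small $t\ge0$. In particular, every slope of $M_s$ is at least $a+b$.
\end{enumerate}
\end{prop}

\begin{prop}\label{Prop: Main}
Let $1\le j\le a+b-1$. If $\varphi$ has fewer than $j$ critical points in $D(0,rq^T)^-$, then $T\le\beta(a,b,j)$.
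\end{prop}

Under the hypothesis of Proposition~\ref{Prop: Main}, Proposition~\ref{Prop: Properties} immediately gives $T\le v(b-a)/(a+b-j)$. Two further effects separate this bound from the true one, namely the condition $\res a\le j$ and the correction $v(B)$. To see them, we first express $M_s$ in terms of the Laurent expansions of $\varphi$. Write $x^+=\max\{x,0\}$.

\begin{lem}\label{Lem: Laurent}
Let $I\subset(0,T)$ be an open interval such that $g$ has no zero on the annulus $\log_q(|z|/r)\in I$. Expand $\varphi=\sum_{n\in\ZZ}\varphi_nz^n$ on this annulus, and put
\[
\gamma_n(t)=2\|g\|_t+\|\varphi_nz^n\|_t-\kappa.
\]
Then for all $t\in I$ and $s\ge0$,
\begin{equation}\label{Eq: Laurent}
M_s(t)=\max_{n\ne0}\big\{\gamma_n(t)-(v(n)-s)^+\big\}.
\end{equation}
\end{lem}

\begin{proof}
Applying the Leibniz rule to $f=g\varphi$ gives
\[
\frac{W_\ell}{g^2}=\partial_\ell\varphi+\sum_{i=1}^{\ell-1}\frac{\partial_{\ell-i}g}{g}\,\partial_i\varphi .
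\]
This system is unitriangular, and its coefficients satisfy $\|\cdot\|_t\le0$. The same is then true of its inverse. Hence
\[
M_s(t)=2\|g\|_t-\kappa+\max_{1\le\ell<p^{s+1}}\|\partial_\ell\varphi\|_t ,
\]
and it remains to check that for each integer $n\ne0$,
\[
\min_{1\le\ell<p^{s+1}}v\left(\binom n\ell\right)=(v(n)-s)^+.
\]
The inequality $\ge$ holds because $\binom n\ell=\frac n\ell\binom{n-1}{\ell-1}$ is an integer and $v(\ell)\le s$. For equality take $\ell=p^\sigma$ with $\sigma=\min\{s,v(n)\}$. Then $\binom{n-1}{\ell-1}=\prod_{i=1}^{\ell-1}(n-i)/i$ is a $p$-adic unit, so that $\binom n\ell$ has valuation $v(n)-\sigma$.
\end{proof}

We will use the following remark twice. If a maximum of affine functions with distinct slopes is itself affine on an open interval, then at each point of that interval it is attained only by the function having the same slope.

\begin{proof}[Proof of Proposition~\ref{Prop: Properties}]
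Part~\eqref{Item: convex} follows from Convention~2 and the inequality $\|W_\ell\|_0\le\kappa$.

The intervals allowed in Lemma~\ref{Lem: Laurent} cover a dense subset of $[0,T)$, so by continuity it is enough to prove \eqref{Item: crit} and \eqref{Item: gap} on one of them. There \eqref{Eq: Laurent} gives $M_0(t)=2\|g\|_t+\|z\varphi'\|_t-\kappa=\|W_1\|_t-\kappa$. Part~\eqref{Item: gap} follows from \eqref{Eq: Laurent} because $v(n)-s\le(v(n)-s)^+\le v(n)$.

For \eqref{Item: start}, take $I=(0,\varepsilon)$ with $\varepsilon$ so small that $\|f\|_t$ and $\|g\|_t$ have slopes $b$ and $a$ on $I$. Then $\|\varphi\|_t$ has slope $b-a$, so the dominant term of $\varphi$ has degree $b-a$. Thus
\[
\max_n\gamma_n(t)=\gamma_{b-a}(t)=\|f\|_t+\|g\|_t-\kappa=(a+b)t.
\]
When $s=v(b-a)$, nothing is subtracted from this entry in \eqref{Eq: Laurent}. The last assertion follows by convexity.
\end{proof}

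The next lemma explains the congruence in the definition of $\beta$. For $j=1$ it is an analogue of the fact that a rational function in characteristic $p$ with a single critical point has degree congruent to $0$ or $1$ modulo $p$ \cite{F3}.

\begin{lem}\label{Lem: Congruence}
If $\varphi$ has fewer than $j$ critical points in $D(0,rq^T)^-$, then $\res a\le j$.
\end{lem}

\begin{proof}
We may assume that $\ell=j+1$ is less than $p$. Put $V=\partial_1g\,\partial_\ell f-\partial_1f\,\partial_\ell g$. Expanding both sides shows that
\begin{equation}\label{Eq: Identity}
W_1\,\partial_\ell g=W_\ell\,\partial_1g-Vg.
\end{equation}
Fix $t\in(0,T)$. Proposition~\ref{Prop: Properties}\eqref{Item: crit} and the definition of $M_0$ give $\|W_\ell\|_t\le\|W_1\|_t$, and then \eqref{Eq: Identity} gives $\|V\|_t\le\|W_1\|_t$. Both $W_\ell$ and $V$ are divisible by $z^\ell$, while the slopes of $\|W_1\|_t$ are at most $j$. So for $F=W_\ell$ and for $F=V$,
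\[
\|F\|_0+\ell t\le\|F\|_t\le\|W_1\|_t\le\|W_1\|_0+jt .
\]
It follows that $\|F\|_0<\|W_1\|_0$. Returning to \eqref{Eq: Identity}, we find that $\|\partial_\ell g\|_0<\|g\|_0$. The term of degree $a$ attains the norm $\|g\|_0$, so $p$ divides $\binom a\ell$. Therefore $p$ divides one of $a,a-1,\dots,a-j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Main}]
Put $s=v(b-a)$ and $A=a+b-j\ge1$. By Lemma~\ref{Lem: Congruence}, it suffices to find an integer $B\ge A$ with $BT\le s-v(B)$. Proposition~\ref{Prop: Properties} shows that on $[0,T)$ the slopes of $M_0$ are at most $j$, the slopes of $M_s$ are at least $a+b$, and $0\le M_s-M_0\le s$.

Suppose first that every slope of $M_s-M_0$ is at least $A+1$. Then $(A+1)T\le s$. At least one of $A$ and $A+1$ is prime to $p$, and we take it for $B$.

Otherwise there is an open interval $I\subset(0,T)$ on which $M_0$ has slope exactly $j$ and $M_s$ has slope exactly $a+b$. Shrink $I$ so that Lemma~\ref{Lem: Laurent} applies, and let $\alpha$ be the slope of $\|g\|_t$ on $I$. Then $\gamma_n$ has slope $n+2\alpha$ whenever $\varphi_n\neq0$. Hence the maxima in \eqref{Eq: Laurent} for $M_0$ and for $M_s$ are attained only at
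\[
n_0=j-2\alpha\qquad\text{and}\qquad n_1=a+b-2\alpha,
\]
respectively. In particular, $n_0$ and $n_1$ are nonzero. Put $u=v(n_0)$. On $I$ we have
\begin{equation}\label{Eq: Dominant}
\gamma_n-v(n)<\gamma_{n_0}-u=M_0\qquad(n\ne0,n_0).
\end{equation}
It follows that $\gamma_n-(v(n)-u)^+\le\gamma_n-v(n)+u<\gamma_{n_0}$ for these $n$. So \eqref{Eq: Laurent} gives
\[
M_u=\gamma_{n_0}=M_0+u\qquad\text{on }I.
\]
Thus $M_u$ has slope $j$ on $I$. By convexity its earlier slopes are at most $j$, and $M_u(0)\le0$. Therefore $M_u(t)\le jt$ on $I$, which is to say that $M_0(t)\le jt-u$ on $I$. This inequality persists for all larger $t<T$, since the slopes of $M_0$ are at most $j$. For such $t$,
\[
(a+b)t\le M_s(t)\le M_0(t)+s\le jt+s-u.
\]
Letting $t\to T$ yields $AT\le s-u$. In particular, $u<s$.

It remains to identify $u$. As $u<s$, the entry with index $n_0$ in the formula \eqref{Eq: Laurent} for $M_s$ is $\gamma_{n_0}$ itself. It does not attain the maximum, so $\gamma_{n_1}\ge M_s>\gamma_{n_0}$ on $I$. Now \eqref{Eq: Dominant} with $n=n_1$ forces $v(n_1)>u$. Hence $v(A)=v(n_1-n_0)=u$, and we may take $B=A$.
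\end{proof}

\section{Proof of the Upper Bounds}\label{Sec: Upper}

\begin{proof}[Proof of the inequalities in Theorem~B]
Translate so that $c=0$, and apply Section~\ref{Sec: Wronskians} with $T=\infty$ and $s=v(b-a)$. The function $M_s-M_0$ takes values in $[0,s]$, and its right slope at $t$ is at least
\[
a+b-1-\#\{i:t_i\le t\}.
\]
If there were fewer than $a+b-1$ finite critical points, this function would be unbounded. So there are at least $a+b-1$. For $t<t_{a+b-1}$, the displayed quantity is the number of indices $i\le a+b-1$ with $t_i>t$. Integrating over $[0,t_{a+b-1}]$ gives $t_1+\dots+t_{a+b-1}\le s$.

If $t_j>0$, then $D(0,rq^{t_j})^-$ contains fewer than $j$ critical points. Proposition~\ref{Prop: Main} with $T=t_j$ gives $t_j\le\beta(a,b,j)$.
\end{proof}

Two lemmas lead from disks to points of the Berkovich line.

\begin{lem}\label{Lem: Lambda}
For $1\le j<m\le d$, we have
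\[
\lambda(m,j,d)=\max\{\beta(a,b,j):0\le a<b,\ m\le b\le d\}\le\frac{\log_pm}{m-j}.
\]
\end{lem}

\begin{proof}
Both $\lambda=\lambda(m,j,d)$ and the maximum are nonnegative. Suppose that $\beta(a,b,j)>0$ with $m\le b\le d$, and put $e=b-a$. Then $p\mid e$ and $\res b=\res a\le j$. So $d\ge b\ge\max\{m^*,e\}$, and
\[
a+b=2b-e\ge m^*+|m^*-e|.
\]
Hence $\beta(a,b,j)\le\lambda$. Conversely, if $\lambda>0$, then it is attained at some $e$ divisible by $p$. Take $b=\max\{m^*,e\}$ and $a=b-e$. Then $\res a=\res b\le j$ and $a+b=m^*+|m^*-e|$, so $\beta(a,b,j)=\lambda$.

Finally, $\beta(a,b,j)\le\log_p(b)/(b-j)$. The function $x\mapsto\log_p(x)/(x-j)$ decreases for $x>j$, because $1-j/x\le1-1/x<\ln x$ there.
\end{proof}

\begin{lem}\label{Lem: Disk}
Let $1\le j<m\le d$, and let $U=\DD(0,R)^-$ be an open Berkovich disk. Let $\varphi:U\to\Berk$ be a nonconstant analytic map that has fewer than $j$ critical points and takes no classical value more than $d$ times. If $x\in U$ satisfies $m_\varphi(x)\ge m$, then $\diam(x)\ge Rq^{-\lambda(m,j,d)}$.
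\end{lem}

\begin{proof}
Choose $\diam(x)<r<R'<R$ with $R'\in|k^\times|$. After a translation of $U$, we may assume that $x\in\DD(0,r)^-$. The ring of analytic functions on $D(0,R')$ is a principal ideal domain, so $\varphi=f/g$ on that disk, where $f$ and $g$ have no common zero.

Every neighborhood of $x$ contains at least $m_\varphi(x)$ preimages of some classical point, counted with multiplicity. Therefore the valence $(a,b)$ of $\varphi$ on $D(0,r)$ satisfies $m\le b\le d$, and in particular $j\le a+b-1$. Proposition~\ref{Prop: Main} and Lemma~\ref{Lem: Lambda} give
\[
\log_q(R'/r)\le\beta(a,b,j)\le\lambda(m,j,d).
\]
Now let $r\to\diam(x)$ and $R'\to R$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~A]
The estimate for $\lambda(m,j,d)$ is in Lemma~\ref{Lem: Lambda}. Call an open Berkovich disk \emph{light} if it contains fewer than $j$ critical points. Two open disks that meet are either nested or cover $\Berk$. Two light disks cannot cover $\Berk$, since $2(j-1)<2d-2$.

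Let $x\in\Ram_\varphi(m)\smallsetminus\Hull_j(\varphi)$. The light disks containing $x$ form a nonempty chain, so their union $U$ contains fewer than $j$ critical points. It therefore omits at least $2d-1-j\ge d$ critical points. No critical point has weight greater than $d-1$, so $U$ omits two distinct classical points. After moving one of them to $\infty$ and translating, we find that $U=\DD(0,R)^-$ with $R<\infty$.

A light disk containing the boundary point $\zeta_{0,R}$ would meet $U$, and so would contain $U$ strictly, contrary to the definition of $U$. Hence $\zeta_{0,R}\in\Hull_j(\varphi)$. By Lemma~\ref{Lem: Disk}, $\rho(x,\zeta_{0,R})\le\lambda(m,j,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $x\in\Ram_\varphi(m)\smallsetminus\Hull_j(\varphi,\Sigma)$, and identify the component of $Y^{\an}\smallsetminus\Sigma$ containing $x$ with $\DD(0,1)^-$. The open subdisks that contain $x$ and have fewer than $j$ critical points form a nonempty chain. Their union $U$ is the largest such subdisk. Its boundary point lies in $\Hull_j(\varphi,\Sigma)$: either it belongs to $\Sigma$, or every open subdisk containing it is strictly larger than $U$. If $X=\PP^1$, Lemma~\ref{Lem: Disk} finishes the proof.

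If $X$ has positive genus, then $\varphi(U)$ lies in an open disk of $X^{\an}$. We embed this disk in $\Berk$ and apply Lemma~\ref{Lem: Disk} again. The assertion about $\varphi(U)$ is well known (see \cite[\S4.5]{Ber}), and we recall the argument. Let $\Sigma_X$ be the minimal skeleton of $X^{\an}$. Its complement is a disjoint union of open disks, and each of its points either has positive genus or has at least two tangent directions along $\Sigma_X$. Put $Z=U\cap\varphi^{-1}(\Sigma_X)$. By L\"uroth's theorem, no point of $U$ maps to a point of positive genus. Since $\varphi$ is surjective on tangent directions, two segments contained in $Z$ issue from each point of $Z$, and one of them descends in the disk $U$. So $Z$ has no minimal point. But every nonempty closed subset of $U$ has a minimal point, by Zorn's lemma and the compactness of closed subdisks. Hence $Z$ is empty, and the connected set $\varphi(U)$ lies in one component of $X^{\an}\smallsetminus\Sigma_X$.
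\end{proof}

\section{Extremal Functions}\label{Sec: Extremal}

In characteristic $p$, the rational functions without finite critical points are continued fractions whose partial quotients are inseparable, apart from a linear term in the last one \cite{F3}. We use continued fractions of a similar shape in characteristic zero. The degrees of the partial quotients are chosen to be highly divisible by $p$, so that the critical points they create are far from the unit disk.

\subsection{The Construction}

\begin{prop}\label{Prop: Extremal}
Let $0\le a<b$ and $1\le j\le a+b-1$, and suppose that $\beta=\beta(a,b,j)$ is positive. Then there are monic polynomials $f,g\in\ZZ[z]$ of degrees $b$ and $a$, coprime modulo $p$, such that $f/g$ has fewer than $j$ critical points in $D(0,q^\beta)^-$.
\end{prop}

\begin{proof}
Put $e=b-a$, $s=v(e)$ and $A=a+b-j$. Since $\beta>0$, we have $s\ge1$ and $\res a\le j$. Choose $B\ge A$ with $\beta=(s-v(B))/B$, and put
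\[
u=v(B)<s,\qquad i=a+b-B\le j.
\]
If $p\nmid A$, then $B=A$. If $p\mid A$, then $p\nmid A+1$, and so $B\in\{A,A+1\}$. We record two consequences.
\begin{itemize}
\item We have $\res a\le i$. This could fail only if $i=j-1$ and $\res a=j$. But $\res a=j$ implies that $A\equiv2a-j\equiv j\not\equiv0\pmod p$, and then $i=j$.
\item If $a>i$, then $u=0$. Indeed, in this case $B>b\ge p^s>s$. If $u\ge1$, then $p\nmid B+1$ and $s/(B+1)>(s-1)/B\ge\beta$, contradicting the definition of $\beta$.
\end{itemize}

Set $a_{-1}=b$, $a_0=a$ and $e_0=e$. For $\nu\ge1$, as long as $a_{\nu-1}>i$, let $e_\nu$ be the leading term of the base-$p$ expansion of $a_{\nu-1}$, and put $a_\nu=a_{\nu-1}-e_\nu$. By induction $a_{\nu-1}\equiv a\pmod p$. So the inequalities $a_{\nu-1}>i\ge\res a$ force $a_{\nu-1}\ge p$, and hence $p\mid e_\nu$. The process stops at the first index $N\ge0$ with $a_N\le i$. Note that $i-a_N<a_{N-1}$; for $N=0$ this is the inequality $B\ge1$.

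Let $\eta=1$ if $a_N<i$, and let $\eta=0$ if $a_N=i$. Define
\[
g_{N+1}=z^{i-a_N}+\eta,\qquad g_N=z^{a_N},\qquad g_{\nu-1}=z^{e_\nu}g_\nu+g_{\nu+1}\quad(\nu=N,\dots,0).
\]
For $-1\le\nu\le N$, the polynomial $g_\nu$ is monic of degree $a_\nu$. Since $g_{N+1}(0)=1$, consecutive members of this sequence are coprime modulo $p$. We take $f=g_{-1}$ and $g=g_0$.

Write $[F,G]=z(F'G-FG')$. Then $[g_{\nu-1},g_\nu]=e_\nu z^{e_\nu}g_\nu^2-[g_\nu,g_{\nu+1}]$, and therefore
\begin{equation}\label{Eq: Wronskian}
W_1=[f,g]=\sum_{\nu=0}^N(-1)^\nu e_\nu z^{e_\nu}g_\nu^2+(-1)^N\big((i-2a_N)z^i-\eta a_Nz^{a_N}\big).
\end{equation}
We claim that
\begin{equation}\label{Eq: Claim}
v(i-2a_N)=u,\qquad v(e_\nu)>u,\qquad v(e_\nu)\ge u+(e_\nu+2a_\nu-i)\beta\qquad(0\le\nu\le N).
\end{equation}
Grant this for the moment, and write $W_1=\sum w_\ell z^\ell$. The $\nu$th summand in \eqref{Eq: Wronskian} has degree $e_\nu+2a_\nu$, and its coefficients are divisible by $e_\nu$. The term $\eta a_Nz^{a_N}$ is zero or has degree less than $i$. Hence $v(w_i)=u$, and $v(w_\ell)\ge u+(\ell-i)\beta$ for $\ell>i$. At any radius less than $q^\beta$, the term of degree $i$ thus strictly dominates all later terms. So $W_1$ has at most $i$ zeros in $D(0,q^\beta)^-$, and $f/g$ has at most $i-1<j$ critical points there.

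It remains to prove \eqref{Eq: Claim}. We have $i-2a=e-B$, which has valuation $u$, and $s=u+B\beta=u+(e_0+2a_0-i)\beta$. This settles the case $N=0$, as well as the index $\nu=0$ in general. If $N\ge1$, then $u=0$ and $\beta=s/B$. The first two assertions follow, since $a_N\equiv a\pmod p$ and $p\mid e_\nu$.

For the third assertion, fix $\nu\ge1$ and put $\sigma=v(e_\nu)\ge1$ and $L=e_\nu+2a_\nu-i>0$. We must show that $\sigma B\ge sL$. Since $a\ge a_{\nu-1}=e_\nu+a_\nu$, we have
\[
B=e+2a-i\ge e+e_\nu+L.
\]
This suffices if $\sigma\ge s$. Otherwise put $\Delta=s-\sigma\ge1$; it is enough to show that $\sigma(e+e_\nu)\ge\Delta L$. By the choice of $e_\nu$, we have $a_{\nu-1}<p^{\sigma+1}$ and $a_\nu<p^\sigma$. Thus
\[
e+e_\nu\ge p^\sigma(p^\Delta+1),\qquad L\le a_{\nu-1}+a_\nu\le p^\sigma(p+1)-2.
\]
The inequality $p^\Delta+1\ge\Delta(p+1)$ holds for every prime $p$ and every $\Delta\ge1$, except when $p=\Delta=2$. In the exceptional case it is enough that $5\sigma2^\sigma\ge6\cdot2^\sigma-4$, and this is true for all $\sigma\ge1$.
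\end{proof}

\subsection{Optimality and the Applications}

\begin{proof}[Proof of optimality in Theorems~A and~B]
Let $0\le a<b\le d$ and $1\le j\le a+b-1$, and put $\beta=\beta(a,b,j)$. If $\beta>0$, take $f$ and $g$ from Proposition~\ref{Prop: Extremal}. If $\beta=0$, take $f=z^b+1$ and $g=z^a$. When $d>b$, replace $f$ by $f+\varepsilon z^d$ with $\varepsilon\ne0$ small. This does not alter the reductions of $f$ and $g$. It changes $W_1$ by a polynomial of strictly smaller norm at radius $q^\beta$, so it does not alter the number of zeros of $W_1$ in $D(0,q^\beta)^-$ either.

The function $\varphi=f/g$ has degree $d$. It has $b$ zeros in $D(0,1)$, and its valence there is $(a,b)$ by Lemma~\ref{Lem: Valence}. Its reduction has degree $b$, so $m_\varphi(\zeta_{0,1})=b$. By construction $t_j\ge\beta$, and hence $t_j=\beta$. Since $\beta(a,b,a+b-1)=v(b-a)$, the choice $j=a+b-1$ also gives equality in the bound for the sum. (That bound reads $0\le0$ when $a+b=1$.) This completes the proof of Theorem~B.

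For Theorem~A, use Lemma~\ref{Lem: Lambda} to choose $(a,b)$ with $m\le b\le d$ and $\beta(a,b,j)=\lambda$, where $\lambda=\lambda(m,j,d)$. For the function just constructed, $\zeta_{0,1}\in\Ram_\varphi(m)$. If $\lambda>0$, then the disk $\DD(0,q^\lambda)^-$ contains fewer than $j$ critical points, and so it is disjoint from $\Hull_j(\varphi)$. Thus $\zeta_{0,1}$ is at distance at least $\lambda$ from $\Hull_j(\varphi)$.
\end{proof}

\begin{proof}[Proof of the Applications]
In Application~\ref{App: Rolle}, the valence on $D(c,r)$ satisfies $m\le b\le d$. So $t_j\le\lambda(m,j,d)$ by Theorem~B and Lemma~\ref{Lem: Lambda}. The extremal function for Theorem~A has at least $m$ zeros in $D(0,1)$ and satisfies $t_j=\lambda(m,j,d)$.

The hypothesis of Application~\ref{App: Onto} says exactly that $a\ge1$. Then $e=b-a$ is at most $d-1$, and $a+b-1\ge e+1$. Hence $\beta(a,b,1)\le v(e)/(e+1)$, with equality when $a=1$. By Theorem~B, the optimal exponent is
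\[
\max_{1\le e\le d-1}\frac{v(e)}{e+1}=\max_{p^s\le d-1}\frac{s}{p^s+1}.
\]
For odd $p$, the sequence $s/(p^s+1)$ decreases from $s=1$ onward. For $p=2$ it begins $1/3,\,2/5,\,1/3$ and then decreases. So the maximum is $\mu$.
\end{proof}

\section{Examples}\label{Sec: Examples}

The first example lists some values of $\lambda$ and compares rational functions with polynomials. The second carries out the construction of Section~\ref{Sec: Extremal}, and the third illustrates the two arithmetic features of $\beta$.

\begin{example}\label{Ex: poles}
If $m\le p\le d$, then $m^*=p$ and $\lambda(m,j,d)=1/(p-j)$. If $m=p^s$ and $p\nmid j$, then $\lambda(m,j,d)=s/(p^s-j)$, so the estimate for $\lambda$ in Theorem~A is attained. In particular, $\lambda(p^s,p^s-1,d)=s$. Thus no radius independent of $m$ captures all of the $m-1$ critical points in Rolle's theorem. In these cases the polynomials $z^{p^s}+z^j$ are extremal.

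Now suppose $p\ge5$. Then $\lambda(p+1,1,d)=1/(p+1)$. This radius is attained by $\varphi(z)=z^p+1/z$, which is the function of \cite[Ex.~5.3]{F2} up to scaling. Indeed, $m_\varphi(\zeta_{0,1})=p+1$, and the finite critical points are the roots of $pz^{p+1}-1$. A polynomial, on the other hand, has $a=0$ on every disk. The proof of Theorem~A then gives the smaller radius
\[
\max_{b\ge p+1}\frac{v(b)}{b-1}=\frac1{2p-1}.
\]
\end{example}

\begin{example}
Let $p=2$, $(a,b)=(3,11)$ and $j=1$, so that $\beta=3/13$. The construction gives
\[
\varphi(z)=z^8+\cfrac{1}{z^2+\cfrac1z},\qquad f'g-fg'=1-2z^3+8z^7+16z^{10}+8z^{13}.
\]
The Newton polygon of the last polynomial is a single segment, and all thirteen finite critical points have absolute value $|2|^{-3/13}$. Both $t_1\le3/13$ and $t_1+\dots+t_{13}\le3$ are equalities. The function is also extremal for Theorem~A, since $\lambda(11,1,11)=3/13$.
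\end{example}

\begin{example}
Let $p=5$. A function of valence $(2,7)$ on a disk always has a critical point in that same disk, although $5$ divides $b-a$; this is the condition $\res a\le j$ at work.

Next let $p=2$, $(a,b)=(0,16)$ and $j=14$. Proposition~\ref{Prop: Properties} alone gives $t_{14}\le2$, while the correction $v(B)$ lowers the bound to $\beta(0,16,14)=3/2$. Equality holds for $z^{16}+z^{14}$, whose derivative is $2z^{13}(8z^2+7)$.
\end{example}

\end{document}
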